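\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\oo}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\lid}{\mathfrak l}
\newcommand{\pid}{\mathfrak p}
\newcommand{\ee}{\mathbf e}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Central extensions and elliptic units]{Central extensions of imaginary quadratic fields\\ and radicals of elliptic units}
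\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To any two nonzero elements $a,b$ of an imaginary quadratic field $K$ we attach an explicit monomial $u_{a,b}$ in values of the Siegel function, and we compute how commutators act on its $w$-th root, where $w$ is the number of roots of unity in $K$. It follows that these roots generate, over $K^{ab}$, the largest extension of $K$ whose Galois group has a central commutator subgroup killed by $w$. This answers a question of Anderson, who proved the corresponding theorem for $\Q$. There is no restriction on the class number or on the ramification. We also characterize the two-step nilpotent extensions of $K$ that can be reached with radicals of Siegel values of arbitrary order. All those with commutator subgroup killed by $n$ can be reached if and only if $n$ divides $w$.
\end{abstract}

\maketitle

\section*{Introduction}

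The Kronecker--Weber theorem and the theory of complex multiplication generate the abelian extensions of $\Q$ and of an imaginary quadratic field by special values of analytic functions. In \cite{and}, Anderson carried the first of these a step past the abelian case. He considered the largest extension $\Q^{ab+\epsilon}$ of $\Q$ in whose Galois group all commutators are central of order at most two, and proved that it is generated over $\Q^{ab}$ by the fourth roots of the primes and the square roots of certain monomials in the numbers $2\sin\pi x$, $x\in\Q$, one for each pair of primes. These monomials come from the work of Das \cite{das}, and Anderson's `Main Formula' gives the action of commutators on their square roots. Analogues for function fields were obtained by Bae and Yin \cite{bae-yin}.

Anderson asked whether the Main Formula has a counterpart over an imaginary quadratic field $K$, with elliptic units in place of sines. The Galois groups involved are described by the theory of central extensions \cite{fro}, so the problem is to find the generators. Beeson took up the imaginary quadratic case in her thesis \cite{bee} and exhibited a combination of Siegel units that has a square root. As far as we know, neither a commutator formula nor a set of generators has been given for any such field.

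In this work we give both, for every $K$. There are two obstacles to following the rational case. The first is that the primes of $K$ need not be principal. The second is that Anderson reads the commutators from the signs of the conjugates of real numbers, whereas $K$ has no real place. Moreover, Siegel values satisfy their distribution relations only up to roots of unity, and the commutator that we want is itself a root of unity. We deal with the first obstacle by indexing the monomials by elements of $K^\times$ and constructing them on the finite adeles, where the units of $K$ act freely away from the origin. Neither the class group nor the primes above $2$ and $3$ then need separate treatment. We deal with the second by discarding all roots of unity and recovering the commutator from a congruence at an auxiliary prime.

In Section \ref{S:pairing} we translate the problem into Kummer theory. The natural exponent is the number $w$ of roots of unity in $K$, which is $2$ except for $\Q(i)$ and $\Q(\sqrt{-3})$. In Section \ref{S:siegel} we define the monomials $u_{a,b}$, for $a,b\in K^\times$, by an adelic version of the double complex method of Anderson and Das \cite{and-dc,das}, and we give closed formulas for them in Proposition \ref{P:explicit}.

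The main result is Theorem \ref{main}, in Section \ref{S:main}. It says that the commutator pairing of $u_{a,b}$ is the exterior product of the Kummer characters of $a$ and $b$, and hence that the $w$-th roots of the $u_{a,b}$ generate the maximal central extension of exponent $w$. In particular their square roots generate $K^{ab+\epsilon}$.

In Section \ref{S:cft} we ask how far radicals of Siegel values can go when their order is unrestricted. Theorem \ref{limits} answers this for central extensions in terms of tame ramification, and shows that the exponent $w$ in the main theorem is the largest possible.

\section{The commutator pairing}\label{S:pairing}

Throughout, $K\subset\C$ is an imaginary quadratic field with ring of integers $\oo$. Its roots of unity form a cyclic group $\mu_K=\oo^\times$ of order $w$, and we fix a generator $\zeta$. Algebraic extensions of $K$ are taken inside $\C$. We write $\Omega=K^{ab}$ and $G=\Gal(\Omega/K)$, and we denote by $\mu$ the group of all roots of unity. The group $\mu$ is divisible and $\Omega^\times/\mu$ is torsion free. The action of $\Z[G]$ is written exponentially, so that $\gamma^{\tau-1}=\tau(\gamma)/\gamma$.

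By a {\em central extension} we mean a Galois extension $M$ of $K$ that contains $\Omega$ and for which $\Gal(M/\Omega)$ is central in $\Gal(M/K)$. Let $\Omega_n$ be the largest central extension with $\Gal(\Omega_n/\Omega)$ killed by $n$. Equivalently, $\Omega_n$ is the compositum of the finite Galois extensions of $K$ whose groups have a central commutator subgroup killed by $n$. In Anderson's notation, $\Omega_2=K^{ab+\epsilon}$.

Since $\mu_K\subset K$, the Galois equivariance of the Kummer pairing shows that $\Omega_w$ is the Kummer extension of $\Omega$ corresponding to the group
\[
V:=(\Omega^\times/\Omega^{\times w})^G .
\]
Suppose the class of $u\in\Omega^\times$ lies in $V$, and let $U^w=u$. For $\tau,\sigma\in G$, with extensions $\tilde\tau,\tilde\sigma$ to $\overline K$, put
\begin{equation}\label{E:c}
c_u(\tau,\sigma):=\frac{\tilde\tau\tilde\sigma(U)}{\tilde\sigma\tilde\tau(U)}\in\mu_K .
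\end{equation}
This is the commutator map of the group $\Gal(\Omega(U)/K)$, in which commutators are central. Hence $c_u$ is independent of the choices and belongs to the group $\operatorname{Alt}(G)$ of continuous alternating bicharacters $G\times G\to\mu_K$.

For $a\in K^\times$ let $\chi_a(\sigma)=(a^{1/w})^{\sigma-1}$ be its Kummer character, and write $\chi_a(\sigma)=\zeta^{m_a(\sigma)}$ with $m_a(\sigma)\in\Z/w$. We put
\[
(\chi_a\wedge\chi_b)(\tau,\sigma):=\zeta^{\,m_a(\tau)m_b(\sigma)-m_b(\tau)m_a(\sigma)} .
\]
The group $K^\times/\mu_K$ is free abelian, being a subgroup of the group of fractional ideals. We fix elements $a_1,a_2,\dots$ of $K^\times$ that represent a basis, and we put $a_0=\zeta$.

\begin{lemma}\label{L:alt}
The map $u\mapsto c_u$ is an injective homomorphism $V\to\operatorname{Alt}(G)$. The group $\operatorname{Alt}(G)$ is a free $\Z/w$-module with basis $\{\chi_{a_i}\wedge\chi_{a_j}:0\le i<j\}$.
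\end{lemma}

\begin{proof}
Formula \eqref{E:c} is multiplicative in $U$. If $c_u=1$, then $\Omega(U)$ is abelian over $K$, so $U\in\Omega$. For the second assertion, $K^\times/K^{\times w}$ is free over $\Z/w$ on $a_0,a_1,\dots$, so by Kummer theory the maps $m_{a_i}$ identify $G/G^w$ with $\prod_{i\ge0}\Z/w$. An element of $\operatorname{Alt}(G)$ factors through finitely many of these coordinates, and is given there by an alternating matrix.
\end{proof}

To describe $\Omega_w$ it is therefore enough to find, for each $a$ and $b$, an element of $V$ with commutator pairing $\chi_a\wedge\chi_b$.

\section{The adelic Siegel distribution}\label{S:siegel}

Let $\A$ be the ring of finite adeles of $K$, and let $\hat L$ be the closure in $\A$ of a fractional ideal $L$, so that $\A/\hat L=K/L$. The Artin map $x\mapsto\sigma_x$ sends $\A^\times$ onto $G$, with kernel $K^\times$. We normalize it so that uniformizers go to arithmetic Frobenius elements.

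For a lattice $L\subset\C$, let $\varsigma(z,L)$ be the Weierstrass sigma function, $\eta(z,L)$ the real-linear extension of the quasi-period map, and $\Delta(L)$ the discriminant. The {\em Siegel function} is
\[
g(z,L)=e^{-z\eta(z,L)/2}\,\varsigma(z,L)\,\Delta(L)^{1/12}.
\]
By a {\em Siegel value} we mean a number $g(v,L)$, where $L$ is a fractional ideal and $v\in K\setminus L$. Siegel values will be considered modulo $\mu$, so the choice of twelfth root does not matter. Modulo $\mu$ they have the following classical properties, for which we refer to \cite[Chapters 2 and 11]{KL} and \cite[Chapter II, \S2]{dS}.
\begin{enumerate}
\item[(S1)] $g(v,L)$ lies in $\Omega^\times$ and depends only on $v+L$.
\item[(S2)] If $L'\subset L$ are fractional ideals, then
\[
g(v,L)=\prod_{t\in L/L'}g(v+t,L'),\qquad
\prod_{0\neq t\in L/L'}g(t,L')=\Bigl(\frac{\Delta(L)}{\Delta(L')}\Bigr)^{1/12}.
\]
\item[(S3)] $g(v,L)^{\sigma_x}=g(x^{-1}v,x^{-1}L)$ for $x\in\A^\times$. In particular $g(av,aL)=g(v,L)$ for $a\in K^\times$.
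\end{enumerate}

These are conveniently expressed by means of test functions, as is done for modular units in \cite{col}. Let $\cS$ be the group of locally constant, compactly supported functions $\A\to\Z$, on which $\A^\times$ acts by $(x\phi)(y)=\phi(xy)$. Let $\cS_0$ be the submodule of functions that vanish at $0$, and let $\ee$ be the indicator function of $\hat\oo$. For $\phi\in\cS_0$ choose $L$ such that $\phi$ is constant on the cosets of $\hat L$, and put
\[
g(\phi):=\prod_{0\ne v\in K/L}g(v,L)^{\phi(v)}\ \in\Omega^\times/\mu .
\]

\begin{lemma}\label{L:dist}
The map $g:\cS_0\to\Omega^\times/\mu$ is a well defined homomorphism, and $g(x\phi)=g(\phi)^{\sigma_x}$ for $x\in\A^\times$. Moreover,
\begin{equation}\label{E:defect}
g\bigl((a-1)\phi\bigr)=a^{\phi(0)}\qquad\text{for all } a\in K^\times,\ \phi\in\cS .
\end{equation}
\end{lemma}

Here and below, expressions such as $a-1$, when applied to functions, are taken in the group ring of $\A^\times$.

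\begin{proof}
The first two assertions restate (S1)--(S3), and they give \eqref{E:defect} for $\phi\in\cS_0$. It remains to treat $\phi=\ee$. The map $a\mapsto g((a-1)\ee)$ is a homomorphism because $(ab-1)\ee=a(b-1)\ee+(a-1)\ee$, so we may assume $a\in\oo$. Then $(a-1)\ee$ is the indicator function of $a^{-1}\hat\oo\setminus\hat\oo$, and (S2) gives $g((a-1)\ee)=(\Delta(a^{-1}\oo)/\Delta(\oo))^{1/12}=a$.
\end{proof}

Let $\cN=1+\zeta+\dots+\zeta^{w-1}\in\Z[\mu_K]$. Lemma \ref{L:dist} shows that
\begin{equation}\label{E:norm}
g(\cN\phi)=g(\phi)^w\qquad\text{for }\phi\in\cS_0 .
\end{equation}
We call a $\mu_K$-module $P$ {\em induced} if $P=\bigoplus_{j=0}^{w-1}\zeta^jP_1$ for some subgroup $P_1$. In an induced module,
\begin{equation}\label{E:exact}
\ker(\zeta-1)=\cN P\qquad\text{and}\qquad\ker\cN=(\zeta-1)P .
\end{equation}

\begin{lemma}\label{L:induced}
The action of $\mu_K$ on $\A\setminus\{0\}$ has an open fundamental domain $Y$, and $\cS_0$ is an induced module.
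\end{lemma}

\begin{proof}
The action is free because $\A$ is a $K$-vector space. Hence $\A\setminus\{0\}$ is covered by a sequence of compact open sets $Y_1,Y_2,\dots$, each of which has pairwise disjoint translates under $\mu_K$. Take $Y=\bigcup_n\bigl(Y_n\setminus\bigcup_{m<n}\mu_KY_m\bigr)$. The $w$ translates of $Y$ partition $\A\setminus\{0\}$ into open sets, and the elements of $\cS_0$ have compact support in $\A\setminus\{0\}$. This gives the required decomposition.
\end{proof}

For $x\in\A^\times$ the function $(x-1)\ee$ lies in $\cS_0$ and is fixed by $\zeta$. By \eqref{E:exact} we can choose $\phi_x\in\cS_0$ with
\begin{equation}\label{E:one}
\cN\phi_x=(x-1)\ee .
\end{equation}
For $x,x'\in\A^\times$ the function $(x-1)\phi_{x'}-(x'-1)\phi_x$ is then killed by $\cN$, so we can choose $\phi_{x,x'}\in\cS_0$ with
\begin{equation}\label{E:two}
(\zeta-1)\phi_{x,x'}=(x-1)\phi_{x'}-(x'-1)\phi_x .
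\end{equation}

\begin{definition}
For $a,b\in K^\times$, let $u_{a,b}\in\Omega^\times$ be any representative of $g(\phi_{a,b})$, where $\phi_a,\phi_b,\phi_{a,b}\in\cS_0$ are any solutions of \eqref{E:one} and \eqref{E:two}.
\end{definition}

It will follow from Theorem \ref{main} that the class of $u_{a,b}$ modulo $w$-th powers does not depend on these choices.

\begin{lemma}\label{L:invariant}
The class of $u_{a,b}$ lies in $V$.
\end{lemma}

\begin{proof}
Let $x\in\A^\times$ and put $\theta=(x-1)\phi_{a,b}-(a-1)\phi_{x,b}+(b-1)\phi_{x,a}$. When $(\zeta-1)\theta$ is expanded by \eqref{E:two}, the six terms cancel in pairs. Hence $\theta=\cN\theta'$ for some $\theta'\in\cS_0$. By Lemma \ref{L:dist} and \eqref{E:norm}, we have $u_{a,b}^{\sigma_x-1}=g(\theta)=g(\theta')^w$ modulo $\mu$, and $\mu\subset\Omega^{\times w}$.
\end{proof}

The equations can be solved in closed form. For $0\ne y\in\A$, define $\nu(y)\in\{0,\dots,w-1\}$ by $y\in\zeta^{\nu(y)}Y$.

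\begin{proposition}\label{P:explicit}
For suitable choices in the definition, the following hold modulo $\Omega^{\times w}$.
\begin{enumerate}
\item For all $a,b\in K^\times$ we have $u_{a,b}=g(r)$, where $r\in\cS_0$ vanishes outside $Y$ and
\[
r(y)=\nu(y/b)\bigl(\ee(ay)-\ee(y)\bigr)-\nu(y/a)\bigl(\ee(by)-\ee(y)\bigr),\qquad y\in Y.
\]
\item For all $b\in K^\times$ we have $u_{\zeta,b}=b^{1/w}$.
\item Suppose $w=2$, and let $a,b\in\oo$ be prime to each other and to $2$. Let $S$ and $T$ be sets of representatives, up to sign, of the nonzero elements of $a^{-1}\oo/\oo$ and $b^{-1}\oo/\oo$. Then
\begin{equation}\label{E:half}
u_{a,b}=\prod_{s\in S}\prod_{t\in T}g(s-t,\oo)\prod_{s\in S\setminus bS}g(s,\oo)\prod_{t\in T\setminus aT}g(t,\oo)^{-1}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $\phi_a$ and $\phi_b$ be the restrictions to $Y$ of $(a-1)\ee$ and $(b-1)\ee$. Since $g$ is invariant under $K^\times$,
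\[
g\bigl(\nu\cdot(c-1)\phi\bigr)=g\bigl((c^{-1}\nu-\nu)\cdot\phi\bigr)\qquad\text{for } c\in K^\times,\ \phi\in\cS_0 .
\]
Multiply \eqref{E:two} by $\nu$ and apply $g$. As $\zeta^{-1}\nu-\nu\equiv-1\bmod w$, the left side becomes $u_{a,b}^{-1}$ modulo $w$-th powers. As $\nu$ vanishes on $Y$, the right side becomes $g(r)^{-1}$.

For (2), take $\phi_\zeta=0$ and $\phi_{\zeta,b}=\phi_b$. Then $u_{\zeta,b}^w=g((b-1)\ee)=b$ modulo $\mu$.

For (3), write $[X]$ for the indicator function of a finite set $X\subset\A/\hat\oo$, and take $\phi_a=[bS]$ and $\phi_b=[aT]$. Then
\[
a\phi_b=[T]+[S+T]+[T-S],\qquad b\phi_a=[S]+[S+T]+[S-T].
\]
Since $(\zeta-1)[X]=[-X]-[X]$ and $aT\setminus T=-(T\setminus aT)$, and likewise for $S$, equation \eqref{E:two} is solved by $\phi_{a,b}=[S-T]+[S\setminus bS]-[T\setminus aT]$.
\end{proof}

\section{A commutator theorem}\label{S:main}

We shall compute $c_u(\tau,\sigma)$ when $\sigma$ is a Frobenius element. Let $\lid$ be a prime of $K$ that does not divide $w$, with residue field $k$ of order $q$ and characteristic $\ell$. Then $\ell$ is odd and $\mu_K$ embeds in $k^\times$. Congruences between algebraic numbers are taken modulo a fixed prime of $\overline K$ above $\lid$. Consider the group
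\[
R:=\{\gamma\in\Omega^\times:\ \gamma^{\tau-1}\equiv1\text{ for all }\tau\in G\}.
\]
It contains $K^\times$. It also contains every element of $\Omega$ that is congruent to $1$ modulo all the primes above $\lid$, and in particular the roots of unity of $\ell$-power order.

The next lemma is a form of the congruence that underlies the Euler system of elliptic units, cf.\ \cite{rub}. We need it for the Siegel values themselves, and not only for their powers, so we give a proof. The {\em order} of $v\in K/L$ is its annihilator in $\oo$.

\begin{lemma}\label{L:cong}
Let $L$ be a fractional ideal and let $t,t'\in\lid^{-1}L\setminus L$.
\begin{enumerate}
\item If $v\in K\setminus L$ has order prime to $\lid$, then $g(v+t,L)/g(v,L)\in R\mu$.
\item $g(t',L)/g(t,L)\in R\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, the group $\Omega^\times/R\mu$ has no $\ell$-torsion. Indeed, if $\gamma^\ell\in R\mu$, we can multiply $\gamma$ by a root of unity so that $\gamma^\ell\in R$, and in characteristic $\ell$ the congruence $(\gamma^{\tau-1})^\ell\equiv1$ implies $\gamma^{\tau-1}\equiv1$.

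We drop $L$ from the notation and put
\[
h(z)=\frac{g(z+t)}{g(z)},\qquad f(z)=e^{-\eta(\ell t)z}\Bigl(\frac{\varsigma(z+t)}{\varsigma(z)}\Bigr)^{\ell}.
\]
Since $\ell t\in L$, the Legendre relation shows that $f$ is a rational function on $E=\C/L$, with divisor $\ell(-t)-\ell(0)$. The quotient $h(z)^\ell/f(z)$ is a constant multiple of $\exp\bigl(\ell(z\eta(t)-t\eta(z))/2\bigr)$, and this exponential is a root of unity for $z\in K$, again by the Legendre relation. Hence, for any two points $v,v'$ as in (1),
\[
\bigl(h(v)/h(v')\bigr)^\ell=f(v)/f(v')\quad\text{modulo }\mu .
\]
In particular $f(v)/f(v')\in\Omega$.

The curve $E$ has complex multiplication, so it has a model with everywhere good reduction over a number field, over which we may assume that $t,v,v'$ are rational. At any prime above $\lid$ the point $t$ reduces to $0$, while $v$ and $v'$ do not. Scale $f$ so that it is defined over this field and has no zero or pole along the special fibre. Its reduction then has no zeros or poles away from $0$, so it is a nonzero constant. Thus $f(v)/f(v')$ is congruent to $1$ modulo every prime above $\lid$, and it lies in $R$. It follows that the class $o$ of $h(v)$ in $\Omega^\times/R\mu$ does not depend on $v$.

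Let $n=1\pm\ell$, and choose $v$ of order prime to $\lid$ with $nv\notin L$. Since $nt\equiv t\bmod L$, properties (S2) and (S3) give
\[
h(nv)=\prod_{s\in n^{-1}L/L}h(v+s)\quad\text{modulo }\mu ,
\]
so that $o^{n^2-1}=1$. The numbers $\ell(\ell+2)$ and $\ell(\ell-2)$ have greatest common divisor $\ell$. Hence $o^\ell=1$, and so $o=1$. This proves (1).

For (2), write $t'\equiv ct\bmod L$ with $c\in\oo\setminus\lid$. By (S2) and (S3),
\[
\frac{g(t')}{g(t)}=\prod_{0\ne s\in c^{-1}L/L}g(s+t)=c\prod_{0\ne s\in c^{-1}L/L}h(s)\quad\text{modulo }\mu ,
\]
and this lies in $R\mu$ by (1).
\end{proof}

Write $\A=\A'\times K_\lid$, and let $\cS'$, $\cS'_0$ and $\ee'$ be the analogues of $\cS$, $\cS_0$ and $\ee$ for $\A'$. Let $D$ be the group of functions $\lid^{-1}\oo_\lid/\oo_\lid\to\Z$ with sum zero, viewed as functions on $K_\lid$, and put
\[
\cT:=\cS'\otimes D\ \subset\ \cS .
\]
This subgroup is stable under the elements of $K^\times$ that are units at $\lid$.

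\begin{lemma}\label{L:T}
The $\mu_K$-module $\cT$ is induced, and $g(\psi)\in R\mu/\mu$ for every $\psi\in\cT\cap\cS_0$.
\end{lemma}

\begin{proof}
Let $\delta_t$ be the indicator function of $t+\oo_\lid$. The differences $\delta_t-\delta_0$, for $0\neq t\in\lid^{-1}\oo_\lid/\oo_\lid$, form a basis of $D$ that is permuted freely by $\mu_K$. Hence $D$ is induced, and so is $\cT$.

Since $\cS'=\cS'_0\oplus\Z\ee'$, the group $\cT\cap\cS_0$ is generated by functions of two kinds. The first kind is $\phi'\otimes(\delta_t-\delta_0)$, where $\phi'$ is the indicator function of a nonzero coset of a compact open $\oo$-submodule of $\A'$. The second kind is $\ee'\otimes(\delta_{t'}-\delta_t)$ with $t,t'\neq0$. Their images under $g$ are quotients of the form treated in parts (1) and (2) of Lemma \ref{L:cong}, respectively.
\end{proof}

Let $x$ be an idele that is a uniformizer at $\lid$ and $1$ at all other places, and write $\sigma_\lid=\sigma_x$.

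\begin{proposition}\label{P:frob}
Let $a,b\in K^\times$. For all but finitely many $\lid$ there exist $\gamma\in R$ and integers $m\equiv m_b(\sigma_\lid)$ and $m'\equiv m_a(\sigma_\lid)\bmod w$ such that
\[
u_{a,b}^{\,\sigma_\lid-q}=a^{m}\,b^{-m'}\,\gamma^w\quad\text{modulo }\mu .
\]
\end{proposition}

\begin{proof}
Excluding finitely many $\lid$, we may assume that $a$ and $b$ are units at $\lid$ and that each of $\ee,\phi_a,\phi_b,\phi_{a,b}$ has the form $\phi'\otimes\delta_0$. Apply the map $\phi\mapsto x\phi-q\cdot\phi$ to these four functions, where $q$ multiplies the values, and call the results $\psi,\psi_a,\psi_b,\psi_{a,b}$. The map sends $\phi'\otimes\delta_0$ to $\phi'\otimes\sum_{t\neq0}(\delta_t-\delta_0)$, so all four results lie in $\cT$. They satisfy
\[
\zeta\psi=\psi,\qquad \cN\psi_a=(a-1)\psi,\qquad\cN\psi_b=(b-1)\psi,
\]
\[
(\zeta-1)\psi_{a,b}=(a-1)\psi_b-(b-1)\psi_a ,
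\]
and $g(\psi_{a,b})=u_{a,b}^{\sigma_\lid-q}$ modulo $\mu$.

We now use \eqref{E:exact} in $\cT$. First write $\psi=\cN\rho$. Then $\psi_a-(a-1)\rho$ is killed by $\cN$, and similarly for $b$, so there are $\rho_a,\rho_b\in\cT$ with
\begin{equation}\label{E:rho}
\psi_a=(a-1)\rho+(\zeta-1)\rho_a,\qquad\psi_b=(b-1)\rho+(\zeta-1)\rho_b .
\end{equation}
It follows that
\[
(\zeta-1)\bigl(\psi_{a,b}-(a-1)\rho_b+(b-1)\rho_a\bigr)=(a-1)(b-1)\rho-(b-1)(a-1)\rho=0,
\]
so there is $\rho'\in\cT$ with
\[
\psi_{a,b}=(a-1)\rho_b-(b-1)\rho_a+\cN\rho' .
\]
Evaluation at $0$ gives $\rho'(0)=0$. By \eqref{E:defect} and \eqref{E:norm},
\[
g(\psi_{a,b})=a^{\rho_b(0)}\,b^{-\rho_a(0)}\,g(\rho')^w ,
\]
and $g(\rho')$ has a representative $\gamma\in R$ by Lemma \ref{L:T}.

It remains to identify $\rho_a(0)$ and $\rho_b(0)$ modulo $w$, which is essentially Gauss's lemma. Fix a nonzero $t_0\in\lid^{-1}\oo_\lid/\oo_\lid$, and define a homomorphism
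\[
\Pi:\cT\to k^\times,\qquad \Pi(\theta)=\prod_{c\in k^\times}c^{\,\theta(0,ct_0)} .
\]
Since $\sum_{c\in k^\times}\theta(0,ct_0)=-\theta(0)$, a change of variable gives $\Pi((y-1)\theta)=y^{\theta(0)}$ for every $y\in K^\times$ that is a unit at $\lid$. The function $\psi_a$ vanishes on $\{0\}\times K_\lid$ because $\phi_a(0)=0$. Applying $\Pi$ to \eqref{E:rho} therefore gives
\[
1=a^{\rho(0)}\zeta^{\rho_a(0)}\quad\text{in }k^\times .
\]
But $w\rho(0)=\psi(0)=1-q$, so $\zeta^{\rho_a(0)}\equiv a^{(q-1)/w}\equiv\chi_a(\sigma_\lid)$. Hence $\rho_a(0)\equiv m_a(\sigma_\lid)\bmod w$, and the same argument applies to $b$.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be an imaginary quadratic field containing exactly $w$ roots of unity, and let $a_1,a_2,\dots$ represent a basis of $K^\times/\mu_K$.
\begin{enumerate}
\item[(i)] For all $a,b\in K^\times$, the commutator pairing of $u_{a,b}$ is
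\[
c_{u_{a,b}}=\chi_a\wedge\chi_b .
\]
\item[(ii)] The class of $u_{a,b}$ in $V$ depends only on $a$ and $b$, and $a\wedge b\mapsto u_{a,b}$ defines an isomorphism
\[
\textstyle\bigwedge^2\bigl(K^\times/K^{\times w}\bigr)\ \cong\ \bigl(\Omega^\times/\Omega^{\times w}\bigr)^G .
\]
\item[(iii)] For every divisor $n$ of $w$,
\[
\Omega_n=K^{ab}\bigl(\{a_j^{1/(nw)}\}_{j\ge1}\cup\{u_{a_i,a_j}^{1/n}\}_{1\le i<j}\bigr).
\]
In particular, $K^{ab+\epsilon}$ is generated over $K^{ab}$ by the $2w$-th roots of the $a_j$ and the square roots of the $u_{a_i,a_j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $u=u_{a,b}$ and let $U^w=u$. By Lemma \ref{L:invariant} the pairing $c_u$ is defined, and we must show that
\[
d:=c_u\cdot(\chi_a\wedge\chi_b)^{-1}\in\operatorname{Alt}(G)
\]
is trivial. Let $F$ be a finite Galois extension of $K$ containing $U$. Consider a prime $\lid$ to which Proposition \ref{P:frob} applies, which is unramified in $F$, and such that $u$ is a unit at all primes above $\lid$. This excludes only finitely many primes. Put $\sigma=\sigma_\lid$ and $\beta=\tilde\sigma(U)/U^q$. Since $\beta^w=u^{\sigma-q}$, the proposition gives
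\begin{equation}\label{E:beta}
\beta=(a^{1/w})^{m}\,(b^{1/w})^{-m'}\,\gamma\,\xi,\qquad\gamma\in R,\ \xi\in\mu .
\end{equation}
In particular $\beta\in\Omega$. Absorbing the $\ell$-part of $\xi$ into $\gamma$, we may assume that $\xi$ has order prime to $\ell$.

Let $\tau\in G$ and write $\tilde\tau(U)=\alpha U$. Then $\alpha\in F\cap\Omega$ by Lemma \ref{L:invariant}, and $\alpha$ is a unit at the primes above $\lid$. As $\sigma$ induces the Frobenius automorphism of $F\cap\Omega$, we have $\sigma(\alpha)\equiv\alpha^q$. Now
\[
\tilde\tau\tilde\sigma(U)=\tau(\beta)\,\alpha^qU^q,\qquad\tilde\sigma\tilde\tau(U)=\sigma(\alpha)\,\beta\,U^q ,
\]
so $c_u(\tau,\sigma)\equiv\beta^{\tau-1}$. By \eqref{E:beta} and the definition of $R$,
\[
\beta^{\tau-1}\equiv\chi_a(\tau)^{m_b(\sigma)}\chi_b(\tau)^{-m_a(\sigma)}\,\xi^{\tau-1}=(\chi_a\wedge\chi_b)(\tau,\sigma)\,\xi^{\tau-1}.
\]
Thus $d(\tau,\sigma)\equiv\xi^{\tau-1}$. Both sides are roots of unity of order prime to $\ell$, so
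\[
d(\tau,\sigma)=\xi^{\tau-1}\qquad\text{for all }\tau\in G .
\]

The unknown root of unity $\xi$ is eliminated by the fact that $d$ is alternating. The last equation shows that $\xi^w$ is fixed by $G$, so $\xi^w\in\mu_K$ and $\xi\in K(\zeta^{1/w})$. Hence $d(\tau,\sigma)=1$ for all $\tau$ in $H:=\ker\chi_\zeta$. The elements $\sigma_\lid$ under consideration are dense in $G$ by the Chebotarev density theorem, so $d$ is trivial on $H\times G$. Being alternating, $d$ then factors through $G/H\times G/H$. Since $G/H$ is cyclic, $d=1$. This proves (i).

By Lemma \ref{L:alt}, the map $a\wedge b\mapsto\chi_a\wedge\chi_b$ is an isomorphism of $\bigwedge^2(K^\times/K^{\times w})$ onto $\operatorname{Alt}(G)$, and $u\mapsto c_u$ is injective on $V$. So (ii) follows from (i).

By (ii) and Proposition \ref{P:explicit}(2), the elements $a_j^{1/w}$ and $u_{a_i,a_j}$, for $j\ge1$ and $1\le i<j$, form a basis of $V$ over $\Z/w$. The subfield $\Omega_n$ of $\Omega_w$ corresponds under Kummer theory to the $n$-torsion of $V$, which is $V^{w/n}$. This gives (iii).
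\end{proof}

\begin{corollary}
Every Galois extension of $K$ whose group is an extraspecial $2$-group, for instance dihedral or quaternion of order $8$, lies in the field generated over $K^{ab}$ by the square roots of the $u_{a,b}$. If $F/\Q$ is a finite Galois extension whose group has a central commutator subgroup killed by $12$, then $F$ lies in the compositum of the fields $\Omega_4$ for $\Q(i)$ and $\Omega_3$ for $\Q(\sqrt{-3})$, whose generators are given by Theorem \ref{main}.
\end{corollary}

\begin{proof}
The first assertion is the case $n=2$. For the second, the group is nilpotent, so $F$ is the compositum of a $2$-extension, a $3$-extension and an abelian extension of $\Q$. Extend scalars to $\Q(i)$ in the first and to $\Q(\sqrt{-3})$ in the second.
\end{proof}

\section{Ramification considerations}\label{S:cft}

Let $C\subset\Omega^\times$ be the group generated by $\mu$ and the Siegel values, and let $\Omega(C^{1/\infty})$ be the field obtained by adjoining all roots of its elements. We determine the central extensions that it contains. For this we need the following known results.
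\begin{enumerate}
\item[(A)] The number $g(v,L)$ is a unit unless the order of $v$ is a prime power $\pid^j$. In that case it is a unit away from $\pid$, and at every prime above $\pid$ it has valuation $1/|(\oo/\pid^j)^\times|$, where $\pid$ is given valuation $1$; see \cite{ram,rob}.
\item[(B)] Every unit of $\Omega$ has a positive power in $C$; see \cite{ram,rob}.
\item[(C)] Every ideal of a finite abelian extension of $K$ becomes principal in $\Omega$. This is a case of the theorem of Bosca \cite{bos}: if some infinite place of $K$ splits completely in a finite extension $F$, then every ideal of $F$ becomes principal in $FK^{ab}$.
\item[(D)] $H^2(\Gal(\overline K/K),\Q/\Z)=0$ for the trivial action. This is due to Tate; see \cite[\S6]{ser}.
\end{enumerate}
By the {\em tame part} of an abelian inertia group we mean its part prime to the residue characteristic.

\begin{theorem}\label{limits}
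A central extension $M$ is contained in $\Omega(C^{1/\infty})$ if and only if the tame part of every inertia group of $M/\Omega$ is killed by $w$. In particular, $\Omega_n\subset\Omega(C^{1/\infty})$ if and only if $n$ divides $w$.
\end{theorem}

\begin{proof}
Every field between $\Omega$ and $M$ is a central extension, and both conditions pass to such subfields and to composita. So we may assume that $M=\Omega(u^{1/n})$, with $n$ a power of a prime $p$.

For a prime $\mathfrak P$ of $\Omega$ above a prime $\pid$ of $K$, let $\ord_{\mathfrak P}$ be the valuation with $\ord_{\mathfrak P}(\pid)=1$. The inertia group of $\pid$ in $G$ is $\oo_\pid^\times$. Hence the value group is
\[
\Gamma_\pid=(N\pid-1)^{-1}\Z[1/\ell],
\]
where $\ell$ is the residue characteristic and $N\pid$ the absolute norm. Let $\iota(\mathfrak P)$ be the class of $\ord_{\mathfrak P}(u)$ in $\Gamma_\pid/n\Gamma_\pid$. This group is trivial if $\ell=p$, and is otherwise cyclic of order $n$, generated by $(N\pid-1)^{-1}$. In both cases the tame part of the inertia group of $\mathfrak P$ in $M/\Omega$ is cyclic of the same order as $\iota(\mathfrak P)$.

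Let $\kappa:G\to(\Z/n)^\times$ be the cyclotomic character. Since $M$ is central, $u^{\tau-\kappa(\tau)}$ is an $n$-th power in $\Omega$, and so
\[
\iota(\tau^{-1}\mathfrak P)=\kappa(\tau)\,\iota(\mathfrak P)\qquad\text{for }\tau\in G.
\]
The elements $\kappa(\tau)-1$ generate the same ideal of $\Z/n$ as $w$ does, because the $n$-th roots of unity fixed by $G$ are those in $\mu_K$. Therefore the condition on inertia groups is equivalent to the following one:
\begin{equation}\label{E:ambiguous}
\iota(\mathfrak P)\text{ depends only on the prime $\pid$ below }\mathfrak P .
\end{equation}

Suppose $M\subset\Omega(C^{1/\infty})$. By Kummer theory, $u^{m}=c\,y^{mn}$ for some $m\ge1$, $c\in C$ and $y\in\Omega^\times$. By (A), $\ord_{\mathfrak P}(c)$ depends only on $\pid$. So the valuations of $u$ at two primes above $\pid$ differ by an element of $n\Gamma_\pid$, which is \eqref{E:ambiguous}.

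Conversely, suppose \eqref{E:ambiguous} holds. By (A), there is a product $c$ of powers of finitely many Siegel values $g(t,\oo)$, with $t$ of prime order, such that $\ord_{\mathfrak P}(uc)\in n\Gamma_\pid$ for every $\mathfrak P$. Then $uc$ generates the $n$-th power of an ideal in a sufficiently large finite abelian extension of $K$. By (C), $uc=\varepsilon y^n$ for some unit $\varepsilon$ and some $y\in\Omega^\times$. By (B), it follows that $u^{1/n}\in\Omega(C^{1/\infty})$.

For the last assertion, let $n$ be arbitrary. If $n$ divides $w$, the inclusion holds by Theorem \ref{main}. For the converse it suffices to find a central extension inside $\Omega_n$ with a tame inertia group of order $n$. Let $d_K$ be the discriminant of $K$. By Dirichlet's theorem there is a prime $\ell'\equiv1\bmod nd_K$, and a prime $\ell\equiv1\bmod nd_K$ that is a primitive root modulo $\ell'$. Let $\lambda,\lambda':\Gal(\overline K/K)\to\Z/n$ be given by Dirichlet characters of order $n$ modulo $\ell$ and $\ell'$, respectively. By (D) there is a continuous function $\vartheta:\Gal(\overline K/K)\to\Q/\Z$ such that
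\[
\vartheta(\sigma\tau)=\vartheta(\sigma)+\vartheta(\tau)+\lambda(\sigma)\lambda'(\tau)/n .
\]
The restriction of $\vartheta$ to $\Gal(\overline K/\Omega)$ is a character that is invariant under conjugation, and
\[
\vartheta(\sigma\tau\sigma^{-1}\tau^{-1})=\bigl(\lambda(\sigma)\lambda'(\tau)-\lambda(\tau)\lambda'(\sigma)\bigr)/n .
\]
Since commutators topologically generate $\Gal(\overline K/\Omega)$, this character cuts out a central extension inside $\Omega_n$. Fix a prime of $\overline K$ above $\ell$. As $\ell$ splits in $K$, its inertia group contains an element $\sigma$ with $\lambda(\sigma)=1$ and $\lambda'(\sigma)=0$, and its decomposition group contains an element $\tau$ for which $\lambda'(\tau)$ generates $\Z/n$. The commutator of $\sigma$ and $\tau$ lies in the inertia group over $\Omega$, and its image under $\vartheta$ has order $n$, which is prime to $\ell$.
\end{proof}

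\begin{remark}
The inclusion in Theorem \ref{limits} rests on the existence statements (B) and (C), and it does not single out generators or bound the order of the radicals. The explicit description in Theorem \ref{main} is independent of (A)--(D). We do not have such a description for the central extensions inside $\Omega(C^{1/\infty})$ whose exponent does not divide $w$.
\end{remark}

\begin{remark}
Formula \eqref{E:half} can be compared directly with the rational case. Replace $g(x,\oo)$ by $\langle x\rangle=|2\sin\pi x|$, and take $a=3$, $b=5$, $S=\{\frac13\}$ and $T=\{\frac15,\frac25\}$. The relation $\langle\frac15\rangle=\langle\frac1{15}\rangle\langle\frac25\rangle\langle\frac4{15}\rangle$ turns the right side of \eqref{E:half} into
\[
\frac{\langle\frac2{15}\rangle\langle\frac1{15}\rangle\langle\frac13\rangle}{\langle\frac25\rangle}
=\frac{\langle\frac13\rangle\langle\frac2{15}\rangle}{\langle\frac4{15}\rangle\langle\frac15\rangle}\cdot\biggl(\frac{\langle\frac15\rangle}{\langle\frac25\rangle}\biggr)^{2}.
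\]
Up to the square factor, this is Anderson's monomial $\sin\mathbf a_{3\cdot5}$, whose square root was shown by Das \cite{das} to be nonabelian over $\Q$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{and-dc} G. W. Anderson, \emph{A double complex for computing the sign-cohomology of the universal ordinary distribution}, in: Recent progress in algebra (Taejon/Seoul, 1997), Contemp. Math. \textbf{224}, Amer. Math. Soc., 1999, 1--27.

\bibitem{and} G. W. Anderson, \emph{Kronecker--Weber plus epsilon}, Duke Math. J. \textbf{114} (2002), 439--475.

\bibitem{bae-yin} S. Bae and L. Yin, \emph{Epsilon extensions over global function fields}, Manuscripta Math. \textbf{110} (2003), 313--324.

\bibitem{bee} A. Beeson, \emph{Groups of special units}, Ph.D. thesis, University of California, San Diego, 2009.

\bibitem{bos} S. Bosca, \emph{Principalization of ideals in abelian extensions of number fields}, Int. J. Number Theory \textbf{5} (2009), 527--539.

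\bibitem{col} P. Colmez, \emph{La conjecture de Birch et Swinnerton-Dyer $p$-adique}, Ast\'erisque \textbf{294} (2004), 251--319.

\bibitem{das} P. Das, \emph{Algebraic gamma monomials and double coverings of cyclotomic fields}, Trans. Amer. Math. Soc. \textbf{352} (2000), 3557--3594.

\bibitem{fro} A. Fr\"ohlich, \emph{Central extensions, Galois groups, and ideal class groups of number fields}, Contemp. Math. \textbf{24}, Amer. Math. Soc., 1983.

\bibitem{KL} D. S. Kubert and S. Lang, \emph{Modular units}, Grundlehren Math. Wiss. \textbf{244}, Springer, 1981.

\bibitem{ram} K. Ramachandra, \emph{Some applications of Kronecker's limit formulas}, Ann. of Math. (2) \textbf{80} (1964), 104--148.

\bibitem{rob} G. Robert, \emph{Unit\'es elliptiques}, Bull. Soc. Math. France, M\'emoire \textbf{36} (1973).

\bibitem{rub} K. Rubin, \emph{Euler systems}, Ann. of Math. Studies \textbf{147}, Princeton Univ. Press, 2000.

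\bibitem{ser} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem{dS} E. de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Perspectives in Math. \textbf{3}, Academic Press, 1987.

\end{thebibliography}

\end{document}
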